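# Zero-temperature transition and exact exponents of an anisotropic Josephson-junction array at irrational frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A square Josephson-junction array with sufficiently anisotropic couplings is proved to have its phase-coherence transition at zero temperature when the flux per plaquette is a Diophantine irrational, such as the golden mean. At every $T>0$, phase correlations are summable for arbitrary boundary conditions, which excludes both a Kosterlitz-Thouless phase and a superconducting glass. As $T\to0$, the coherence lengths along the strong and weak bonds diverge with the exact exponents $\nu_x=2$ and $\nu_y=1$. On time scales up to a prescribed power of $1/T$, the linear resistance across the weak bonds stays above a fixed fraction of its normal value. For the isotropic array we obtain a weaker result, the vanishing of the helicity modulus along a set of sizes of density one.

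---

A periodic array of Josephson junctions with an irrational number $f$ of flux quanta per plaquette is frustrated on all length scales without being disordered. Whether it becomes superconducting at a positive temperature has long been debated. Teitel and Jayaprakash [1] argued that it does not, while Halsey [2] found signs of a glass transition. Granato [3] showed that simulated current-voltage curves at $f=(3-\sqrt5)/2$ fit a zero-temperature transition, with an Arrhenius linear resistance and a length $\xi\sim T^{-\nu}$, $\nu=0.9(2)$. Later simulations supported $T_c=0$ [4] and revised the exponent to $1.4(2)$ and $1.2(2)$ [5]. The data of Ref. [5] stop near $T=0.15$, however, and transitions at lower temperatures have been reported for rational approximants [6]. Experiments are also divided [7].

The closest earlier work is that of Yoshino, Nogawa and Kim [8] on arrays with different couplings in the two directions. Using simulations and a formal expansion, they found energy minima that slide along the strong bonds, and they argued that sliding prevents long-range phase order. Moore [9] had described a similar loss of coherence through the shear modes of a continuum vortex lattice. To our knowledge, $T_c=0$ has not been proved, nor $\nu$ derived, for any two-dimensional array at irrational frustration.

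Here we do both for strongly anisotropic arrays. We construct a change of variables after which sliding is a symmetry of the Boltzmann weight, up to a high power of $T$. Mermin-Wagner theorems are known for exact symmetries of this dipole type [10]. In the array the symmetry is only approximate, and it fails at defects of the vortex pattern, so we must also prove that these are rare.

We consider phases $\theta_j$ on the sites $j=(x,y)$ of the square lattice, with energy

$$H=\sum_j(1-\cos p_j-\lambda\cos\alpha_j),\qquad p_j=\theta_{j+e_x}-\theta_j,\qquad \alpha_j=\theta_{j+e_y}-\theta_j-\omega x, \tag{1}$$

where $\omega=2\pi f$. We assume that $f$ is Diophantine: $|\sin(n\omega/2)|\ge c|n|^{-\tau}$ for all integers $n\neq0$. This holds for the golden mean and for almost every $f$. Let $\nabla$ be the forward difference in $x$, let $\Delta$ be the second difference in $y$, and put $\kappa_j=\alpha_j-\alpha_{j-e_y}-\pi$. Modulo $2\pi$,

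$$\nabla\alpha_j=p_{j+e_y}-p_j-\omega,\qquad \nabla\kappa=\Delta p. \tag{2}$$

Let $\Lambda$ be the box $|x|\le L_x$, $|y|\le L_y$, and let $\langle\cdot\rangle_\Lambda$ be the thermal average with the outside phases frozen. A plain bracket denotes any *invariant state*, meaning an infinite-volume Gibbs state whose bond variables have a translation-invariant law. Coherence across the box is measured by

$$m_\Lambda=\sup\big|\langle e^{i\theta_0}\rangle_\Lambda\big|,\qquad q_\Lambda=\Big\langle\big|\langle e^{i\theta_0}\rangle_\Lambda\big|^2\Big\rangle ,$$

where the supremum is over the frozen phases. The second quantity is the Edwards-Anderson overlap of two copies with the same boundary.

For transport we use overdamped resistively shunted junctions with unit shunts, in the box $L_x=L^2$, $L_y=L$. A weak current proportional to $e^{\gamma t}$ enters uniformly along $y=0$, $|x|\le L^2/4$, and leaves through the frozen boundary. Let $R(\gamma)$ be the ratio of mean voltage to current in linear response, averaged over the boundary phases. Let $R_n$ be the resistance of the shunts alone.

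**Theorem.** *For every Diophantine $f$ and every $N\ge3$ there is $\lambda_0>0$ such that the following hold for $0<\lambda<\lambda_0$.*

*(i) At every $T>0$, $m_\Lambda\le C_{\lambda,T}L^{-N}$ for $L_x=L_y=L$. Hence $|\langle e^{i(\theta_0-\theta_j)}\rangle|\le C_{\lambda,T}|j|^{-N}$ in every Gibbs state, invariant or not.*

*(ii) For $T\le\lambda^{10}$, in every invariant state and with $\ell=\min(\sqrt{L_x},L_y)$,*

$$1-C_\lambda(T\ell+\sqrt T)\ \le\ q_\Lambda\ \le\ \frac{C}{T\ell}+CT. \tag{3}$$

*(iii) For $T\le\lambda^{10}$, $C\le L\le T^{-N}$ and $\gamma\ge L^{-2}$, in every invariant state, $cR_n\le R(\gamma)\le R_n$.*

Positive constants $c,C$ depend only on $f$ and $N$, unless a subscript indicates otherwise. Define $\xi_x$ as the value of $L_x$ at which $q_\Lambda$ falls below $1/2$ when $L_y=\infty$, and define $\xi_y$ likewise. Equation (3) gives, with upper and lower bounds,

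$$\xi_x\asymp T^{-2},\qquad \xi_y\asymp T^{-1}. \tag{4}$$

The proof has three parts: a normal form for the energy, Eq. (6); bounds on the thermal fluctuations, Eqs. (11) and (15); and a bound on the cost of a slow twist, Eq. (18). Throughout, $\lambda$ is sufficiently small and, until stated otherwise, $T\le1$.

We begin with a way to count orders. Write $\partial_j=\partial/\partial\theta_j$. Let $\mathcal A$ be the class of bounded continuous functions $F$ of the bond variables such that

$$|\partial_{j_1}\cdots\partial_{j_k}F|\le C_{k,n}(1+\max_a|j_a|)^{-n}$$

for all $k,n$, with all bounds uniform in $\lambda$ and $T$. The translate of $F$ to site $j$ is $F_j$, and variables without an index refer to the origin. We write $F\equiv G$ if $F-G$ is a sum of differences $U_e-U$, with $U\in\mathcal A$ and $e$ a unit vector. Such densities give the same total energy up to surface terms.

Let $\mathcal A_{a,m}$ consist of sums of monomials in $e^{ip_j}-1$, $e^{i\kappa_j}-1$, $\lambda$ and $\sqrt T$, with coefficients in $\mathcal A$ whose bounds decay faster than any power of the positions of the factors. Each monomial must have

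- degree at least $a$ in the factors of type $p,\lambda,\sqrt T$, and
- degree at least $m$ in the factors of type $p,\kappa,\sqrt T$.

Orders add in products, and a derivative lowers each by at most one. The variables $p_j$, $\kappa_{(0,y)}$ and $\alpha_0$ are independent coordinates. Passing to them preserves rapid decay, so we may Taylor expand in $p$, or in $p$ and $\kappa$, with a remainder of the next order.

We use changes of variables $\theta_j=g_j+X_j(g)$ with $X\in\lambda\mathcal A$. The matrix $\partial X$ decays rapidly away from its diagonal and has row sums $O(\lambda)$. By contraction and the Neumann series, the map has an inverse of the same form and preserves $\mathcal A$. Including the Jacobian, it turns an energy density $F$ into

$$F(g+X)-T[\ln(1+\partial X)]_{00}.$$

After each change, $p,\alpha,\kappa$ refer to the new phases.

The mirror $\theta_{x,y}\to-\theta_{x,-y}$ preserves $H$ and reverses the signs of $p$ and $\kappa$. We keep this symmetry by averaging each $X$ and each density with its mirror image, which does not affect the equations they solve.

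The vortex pattern slides along the chains under the shift

$$g_j\to g_j+sy, \tag{5}$$

which adds $s$ to every $\alpha_j$ and fixes $p$ and $\kappa$. Set $M=\max(82,\lceil 8N+2\rceil)$. We claim that finitely many changes of variables bring the density to the form

$$K\equiv\text{const}+K^0+W+W',\qquad K^0=1-\cos p+\mu^2(1-\cos\kappa),\qquad \mu^2=\frac{\lambda^2}{8\sin^2\pi f}, \tag{6}$$

where $W$ is invariant under (5). There are two versions:

- Form A has $W\in\lambda\mathcal A_{2,0}$ and $W'\in\lambda\mathcal A_{M,0}$. It will be used for $T>\lambda^{10}$.
- Form B has $W\in\lambda\mathcal A_{2,2}$ and $W'\in\lambda\mathcal A_{2,M}$. It will be used for $T\le\lambda^{10}$.

Couplings like $\cos\kappa$ are familiar from perturbation theory for layers in a parallel field [11].

The first change of variables produces $K^0$. Put $\Omega=2\sin(\omega/2)$ and $\alpha^-=\alpha_{-e_y}$, and take

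$$X=v(\alpha)-v(\alpha^-),\qquad v(\alpha)=\lambda\Omega^{-2}\sin\alpha. \tag{7}$$

For a function of one angle, let $\nabla v(\alpha)$ mean $v(\alpha-\omega)-v(\alpha)$, and put $u=\nabla v(\alpha)-\nabla v(\alpha^-)$. Working modulo $\lambda\mathcal A_{2,0}$, the new density is

$$1-\cos p+(u\sin p-\lambda\cos\alpha)+\tfrac12u^2+\lambda\sin\alpha\,\Delta v .$$

With $U=(\lambda/\Omega)\sin(\alpha+\omega/2)$, Eq. (2) and summation by parts give $u\sin p-\lambda\cos\alpha\equiv U_{e_x}-U\equiv0$. The last two terms are equivalent to

$$\tfrac12u^2-(\lambda/\Omega)^2(\sin\alpha-\sin\alpha^-)^2=-\mu^2(1+\cos\kappa)+\text{second harmonics}.$$

Here an $n$th harmonic is a term multiplied by $e^{ins}$ under (5). A second harmonic $F$ obeys $F\equiv F_{e_x}=e^{\mp2i\omega}F$ to this accuracy, so it drops out. Thus $K\equiv\text{const}+K^0+\lambda\mathcal A_{2,0}$.

The remaining nonzero harmonics are pushed to higher order as in a Birkhoff normal form. Higher order means larger $a$ for form A and larger $m$ for form B. Suppose that the force $\partial_0\sum_jK_j$ equals

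$$E=J_1\sin p+J_2\sin\kappa$$

plus an error, where $J_1,J_2$ are rapidly decaying convolutions and $Q=J_1\nabla+J_2\Delta$ has a real symbol $Q(k)\ge2\sin^2(k_x/2)$. For form A this holds with $E=\nabla^*\sin p$ and an error in $\mathcal A_{2,0}$. For form B we shall arrange it with an error in $\mathcal A_{1,2}$. By (2),

$$\nabla\sin\kappa-\Delta\sin p\in\mathcal A_{1,2}. \tag{8}$$

Hence $Q\sin p=\nabla E$ and $Q\sin\kappa=\Delta E$ up to $\mathcal A_{1,2}$. For form A the first relation is exact and the second is not needed.

Let the nonzero harmonics lie in $\lambda\mathcal A_{a,m}$, with $a\ge2$, $m=0$ for form A, or $a=2$, $m\ge3$ for form B. Up to higher order they are sums of terms

$$\sum_{j_1,\dots,j_r}w_n(j_1,\dots,j_r)\,s_{j_1}\cdots s_{j_r},\qquad n\ne0,$$

times powers of $\lambda$ and $\sqrt T$. For form A, each $s_j$ is $\sin p_j$ and $w_n$ is an $n$th harmonic in the angles $\alpha_{(0,y)}$. For form B, $s_j$ may also be $\sin\kappa_j$, and $w_n\propto e^{in\alpha_0}$. Fourier transform in $j_1,\dots,j_r$ and set

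$$\Sigma=\sum_bQ(k_b),\qquad t=1-\exp\Big[i\Big(\sum_bk_{b,x}-n\omega\Big)\Big].$$

Then $\Sigma+|t|^2\ge c\sin^2(n\omega/2)$ for all wave vectors, and

$$w_n=\Sigma\,\hat w_n+t\,(\bar t\,\hat w_n),\qquad \hat w_n=\frac{w_n}{\Sigma+|t|^2}. \tag{9}$$

By the Diophantine condition, the division costs only powers of $|n|$ in each derivative, so rapid decay is preserved.

By (2), a multiple of $t$ is, up to higher order, the difference between a term and its translate by $e_x$. It can be discarded. In $\Sigma\hat w_n$, each summand contains a factor $Qs$, which is a difference of $E$ up to higher order. Translating that factor to the origin gives $XE$, with $X\in\lambda\mathcal A_{a-1,m-1}$. Negative orders are read as zero.

The change of variables with field $-X$ cancels $XE$ and creates three kinds of terms. The product of $X$ with the error in the force is of higher order. So is the Taylor remainder, which lies in $\lambda^2\mathcal A_{2a-2,2m-2}$. The Jacobian may have the same order as the terms removed, but it carries one more factor $T$ than they did. Finitely many repetitions therefore raise the order by one. Induction gives form A.

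For form B we must first treat the terms of order $m\le2$. Call a configuration with $p=\kappa=0$, and hence $\alpha_j=s-\omega x+\pi y$, a reference configuration. We make these configurations stationary with a hull function of the kind studied in Ref. [8].

After (7), the $T$-independent part of the density is $\text{const}+K^0+W^0$. Here $W^0$ has finite range, is analytic, and is $O(\lambda^3+\lambda^2|p|+\lambda|p|^2)$, also for complex angles with bounded imaginary parts. Add $h(\alpha_j)$ to the phases of a reference configuration, where $h(\alpha+\pi)=-h(\alpha)$. This gives $p=\nabla h$ and $\kappa=-4h$, and replaces $\alpha$ by $\alpha-2h$. The force becomes

$$(\nabla^*\nabla+16\mu^2)h+\nabla^*F(h)+G(h).$$

The term $F$ consists of $\sin\nabla h-\nabla h$ and the $p$-derivatives of $W^0$. The term $G$ consists of $4\mu^2(\sin4h-4h)$ and the $\alpha$-derivatives of $W^0$. By mirror symmetry, the force also changes sign under $\alpha\to\alpha+\pi$.

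In terms of Fourier coefficients, define $|h|_1=\sum_ne^{|n|}|h_n|$ and $\|h\|=|h|_1+|\nabla h|_1/\lambda$. The linear operator has symbol $4\sin^2(n\omega/2)+16\mu^2$. Its inverse maps $\nabla^*F+G$ to a function of norm at most $C(|F|_1/\lambda+|G|_1/\lambda^2)$. On the ball $\|h\|\le\rho\le1$, the functions $F/\lambda$ and $G/\lambda^2$ have size $O(\lambda+\rho^3)$ and Lipschitz constant $O(\lambda+\rho^2)$. The contraction principle gives a zero of the force with $\|h\|\le C\lambda$.

Apply (7) with $v=h/2$. This changes $p$ by $\lambda\mathcal A_{1,0}$, so the density is still $\text{const}+K^0+\lambda\mathcal A_{2,0}$. Every reference configuration is now stationary for its $T$-independent part.

Expand that part about $p=\kappa=0$. The zeroth-order term is equivalent to a constant plus $\lambda^3\mathcal A_{1,1}$, by (9) with $r=0$. After translations, and modulo $\lambda\mathcal A_{2,2}$, the linear terms are

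$$a(\alpha)\sin p+b(\alpha)\sin\kappa,\qquad a=O(\lambda^2),\quad b=O(\lambda^3).$$

Stationarity reads $a(\alpha+\omega)-a(\alpha)=2b(\alpha)-2b(\alpha+\pi)$. Split $a$ and $b$ into even and odd harmonics. Then $a_e$ is constant and $a_o(\alpha+\omega)-a_o(\alpha)=4b_o(\alpha)$. Modulo $\lambda\mathcal A_{2,2}$, Eq. (8) and summation by parts give

$$0\equiv\tfrac14a_o(\alpha)(\nabla\sin\kappa-\Delta\sin p)\equiv b_o\sin\kappa+a_o\sin p .$$

The nonconstant part of $b_e$ has a $\pi$-periodic primitive $P$, and to the same accuracy $P'(\alpha)\sin\kappa=P(\alpha)-P(\alpha^-)\equiv0$. The constant parts of $a$ and $b$ vanish on averaging with the mirror image.

The Jacobians lie in $T\lambda\mathcal A$. By (9) with $r=0$, they are equivalent to a constant plus $\lambda\mathcal A_{2,3}$. We have reached

$$K\equiv\text{const}+K^0+\tfrac12\sigma\cdot B\sigma+\lambda\mathcal A_{2,3},\qquad \sigma=(\sin p,\mu\sin\kappa).$$

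The symmetric operator $B=\sum_ne^{in\alpha}B_n(k)$ has finite range, and its coefficients are analytic and $O(\lambda)$ for $|\mathrm{Im}\,\alpha|\le1/2$.

It remains to remove the harmonics of $B$. We multiply such operators as on a reference configuration, where the $n$th harmonic takes $k$ to $k'=k+n(-\omega,\pi)$. The resulting errors are of higher order in $m$. Put $D=(\nabla,\mu\Delta)^{\mathsf T}$ and $D_\perp=(-\mu\Delta,\nabla)$. For a symmetric operator $G$ with no zeroth harmonic, define

$$\hat G_n=\frac{G_n}{|D(k)|^2+|D(k')|^2},\qquad S=DD^*\hat G .$$

The change of variables $X=D^*\hat G\sigma$ replaces $B$ by $S+S^*+\mathcal N(G)$, where

$$\mathcal N(G)=S^*S+(1+S)^*B(1+S).$$

Since $|D|^2-DD^*=D_\perp^*D_\perp$, we have

$$G-S-S^*=D_\perp^*D_\perp\hat G+\hat GD_\perp^*D_\perp .$$

By (8), $D_\perp\sigma\in\mathcal A_{1,2}$. We may therefore replace $S+S^*$ by $G$ at the cost of $\lambda\mathcal A_{2,3}$, and it suffices to solve

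$$G_n=-\mathcal N(G)_n,\qquad n\ne0. \tag{10}$$

The multiplier taking $G_n$ to $S_n$ has norm at most one. Its $k$-derivatives are bounded by powers of $|n|$, because the denominator is at least $2\sin^2(n\omega/2)$. For any integer $r$, use the norm

$$\|G\|_r=\sum_{|\beta|\le r}\frac{\eta^{|\beta|}}{\beta!}\sum_ne^{|n|/(|\beta|+4)}\sup_k|\partial_k^\beta G_n| ,$$

where $\beta$ is a multi-index. It is submultiplicative by the Leibniz rule. The exponential weights decrease strictly with $|\beta|$ and so absorb the powers of $|n|$. Thus $\|S\|_r\le2\|G\|_r$ when $\eta=\eta(r)$ is small. Also $\|B\|_r\le C\lambda$, with $C$ independent of $r$.

Equation (10) is consequently a contraction in all these norms for the same small $\lambda$, and its solution is smooth and $O(\lambda)$. The surviving zeroth harmonic $\mathcal N_0$ gives

$$E=D^*(1+\mathcal N_0)\sigma,\qquad Q=D^*(1+\mathcal N_0)D\ge|D|^2/2,$$

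with an error in $\mathcal A_{1,2}$ as required. The new Jacobian is treated like the earlier ones. The induction based on (9) can now start at $m=3$, and it gives form B.

We turn to the thermal fluctuations. For form A only $p$ must be small. In the original variables, freeze everything except the $n-1$ phases inside a run of $n$ horizontal bonds. The weak bonds then vary in total energy by at most $4\lambda n$.

Let $e$ be the sum of $1-\cos p$ over the run. Keeping the phases within $\sqrt T$ of the shortest linear interpolation gives

$$\int \exp(-e/T)\ge(c\sqrt T)^{n-1}\exp(-\pi^2/nT).$$

Dropping one bond gives $\int \exp(-e/2T)\le(C\sqrt T)^{n-1}$. The probability that $e\ge u$ is therefore at most

$$\exp\big[-(u/2-\pi^2/n-4\lambda n-CTn)/T\big].$$

Choose $n$ of order $(\lambda+T)^{-1/2}$. Our changes of variables move $p$ by $O(\lambda)$, so in every Gibbs state

$$\langle|p|^M\rangle\le C(\lambda+T)^{M/4}. \tag{11}$$

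For form B we must control $\kappa$ as well, including configurations with dislocations and interstitial vortices. Let $T\le\lambda^{10}$, $\delta=T^{2/5}$ and $\varepsilon=(\delta/\lambda)^M\le T^{0.3M}$. Put $z=(p,\mu\kappa)$, with $p,\kappa\in[-\pi,\pi]$. Call a component of $z$ large if its modulus exceeds $\delta$, and let $z^>$ be the vector of large components.

Suppose that $O$ is a local Lipschitz function of the angles $p,\kappa$ such that, on large tori $\Lambda$,

$$\sum_jO_j\le0.05|z^>|^2+\tfrac12z\cdot Az+C\varepsilon|\Lambda|,$$

where $A$ is a convolution with $0\le A\le0.1$ and trace per site $\mathrm{tr}_0A$. We claim that in every invariant state

$$\langle O\rangle\le C(T\,\mathrm{tr}_0A+\varepsilon). \tag{12}$$

By Jensen's inequality, $\langle O\rangle/T$ is at most the increase of $\ln Z$ per site when $\sum O_j$ is subtracted from the energy in a large box. We may compute $Z$ in the variables $g$, because restricting the change of variables to the box produces only surface terms. We do so by comparison with a convex energy.

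The coefficients of $W$ depend only on $p_j$ and $\kappa_{(0,y)}$, so its monomial expansion defines it even for $z$ violating (2). Let $\chi$ be an odd smooth function equal to its argument on $[-\delta,\delta]$, with $|\chi^{(k)}|\le C\delta^{1-k}$ for $k=0,1,2$. Apply it componentwise and set

$$\tilde K(z)=\tfrac12|z|^2+\sum_j\big(K^0-\tfrac12|z_0|^2+W\big)_j\big(\chi(z)\big),$$

averaged with its mirror image.

Each monomial of $\lambda\mathcal A_{2,2}$ contains $\lambda$ times two factors of type $p$, $\lambda\kappa$ or $\sqrt T$. With the cutoff it is $O(\lambda\delta^2)$, as is $K^0-\frac12|z_0|^2$, and each derivative costs at most $C/\delta$. Hence the Hessian of $\tilde K$ is $1+O(\lambda)$, and in particular at least $0.95$.

Without the cutoff, a monomial with a large factor is bounded by $C\lambda$ times the square of its largest component. A monomial of $W'$ with no large factor is $O(\varepsilon)$. Cutting off a large component inside a coefficient costs $O(\lambda\delta^2)$ in total. Since $2u^2/\pi^2\le1-\cos u\le u^2/2$ on $[-\pi,\pi]$, we obtain, apart from a constant and surface terms,

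$$\tilde K-0.3|z^>|^2-C\varepsilon|\Lambda|\ \le\ \sum_jK_j\ \le\ \tilde K+|z^>|^2+C\varepsilon|\Lambda|. \tag{13}$$

Both bounds depend only on $z$. At the cost of another surface term, we evaluate them with $g$ equal to a reference configuration plus a periodic function.

Let $V$ be the range of $D$ on the torus, and let $\mathcal C$ be the convex set $|p_j|,|\kappa_j|\le\pi$. The vector $z$ runs over pieces $(V+b)\cap\mathcal C$ with $b\perp V$, each carrying the same multiple of Lebesgue measure. The offset $b$ is determined by two kinds of data:

- the sums $\sum p_j$ and $\sum\kappa_j$, which together take at most $(|\Lambda|+1)^2$ values;
- the integers $(\nabla\kappa-\Delta p)_j/2\pi\in[-3,3]$, which vanish unless a large component enters them.

Each component enters at most three of these integers. A given set $\mathcal B$ of large components is thus compatible with at most $(|\Lambda|+1)^27^{3|\mathcal B|}$ pieces.

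Let $\tilde Z$ be the integral of $e^{-\tilde K/T}$ over $V\cap\mathcal C$. For every $b\perp V$ and every vector $\zeta$,

$$\int_{(V+b)\cap\mathcal C}e^{-\tilde K/T+\zeta\cdot z}\le\tilde Z\,e^{T|\zeta|^2/1.9}. \tag{14}$$

To see this, put $t=T\zeta/0.95$. The left side equals $\Phi(b,t)e^{T|\zeta|^2/1.9}$, where

$$\Phi(b,t)=\int_{(V+b)\cap\mathcal C}\exp\big\{-[\tilde K(z)-0.475|z|^2+0.475|z-t|^2]/T\big\}.$$

The integrand is jointly log-concave. So is $\Phi$, by Prékopa's theorem that marginals of log-concave functions are log-concave [12]. Moreover, $\Phi$ is invariant under translations and the mirror, and the average of $(b,t)$ over these symmetries is zero. Hence $\Phi(b,t)\le\Phi(0,0)=\tilde Z$.

For a given $\mathcal B$, put $A'=A+0.8\cdot1_{\mathcal B}\le0.9$. By (13), the weight including $O$ is at most

$$\exp\big\{[-\tilde K+\tfrac12z\cdot A'z-0.05\delta^2|\mathcal B|+C\varepsilon|\Lambda|]/T\big\}.$$

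Average (14) over a Gaussian $\zeta$ of covariance $A'/T$. This shows that the quadratic term costs at most $\det(1-A'/0.95)^{-1/2}\le e^{C\,\mathrm{tr}A'}$. Summing over pieces and over $\mathcal B$ bounds the partition function by

$$\tilde Z\,(|\Lambda|+1)^2\,e^{C\,\mathrm{tr}A+C\varepsilon|\Lambda|/T}\big(1+Ce^{-0.05\delta^2/T}\big)^{2|\Lambda|}.$$

For a lower bound without $O$, keep only the piece $b=0$. By (14), the mean of $|z^>|^2$ in the weight $e^{-\tilde K/T}$ is at most $C|\Lambda|e^{-c\delta^2/T}$. Since $\delta^2/T=T^{-1/5}$, these exponentials are $O(\varepsilon)$. Equation (13) and Jensen's inequality give $Z\ge\tilde Ze^{-C\varepsilon|\Lambda|/T}$, which proves (12).

The choice $O=c\lambda^2(|p|^M+|\kappa|^M)$, $A=0$, now yields

$$\langle|p|^M+|\kappa|^M\rangle\le C\varepsilon/\lambda^2\le CT^{M/4}. \tag{15}$$

We next bound the cost of a slow twist. The argument is Mermin's classical inequality, with a deformation that depends on the configuration, as in Richthammer's work [13]. For a vector field $Y(\theta)$ supported in $\Lambda$, put $\mathcal DY=Y\cdot\partial H-T\,\mathrm{div}\,Y$. Integration by parts gives

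$$T\langle Y\cdot\partial F\rangle_\Lambda=\langle F\,\mathcal DY\rangle_\Lambda,\qquad \langle(\mathcal DY)^2\rangle_\Lambda=T\,\Upsilon_\Lambda,\qquad \Upsilon_\Lambda=\langle Y\cdot\partial\,\mathcal DY\rangle_\Lambda. \tag{16}$$

Let $\Lambda'$ be the box four times smaller in each direction, and suppose that $Y=1$ on $\Lambda'$ and its boundary. Then $F=\langle e^{i\theta_0}\rangle_{\Lambda'}$ satisfies $Y\cdot\partial F=iF$. The Schwarz inequality gives

$$|\langle e^{i\theta_0}\rangle_\Lambda|^2\le m_{\Lambda'}^2\,\Upsilon_\Lambda/T. \tag{17}$$

Assume $L_y\le L_x\le L_y^2$. Let $\varphi_j$ be a fixed smooth function of $(x/L_x,y/L_y)$, equal to one on $[-\frac12,\frac12]^2$ and to zero outside $[-\frac34,\frac34]^2$. Take for $Y$ the field $\varphi\cdot\partial/\partial g$. If $\theta=g+X$ is the total change of variables, then

$$Y_j=\varphi_j+\sum_l(\varphi_l-\varphi_j)\,\partial X_j/\partial g_l .$$

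The divergence of $Y$ is the derivative of the log-Jacobian along $\varphi$. Therefore

$$\mathcal DY=(\varphi\cdot\partial_g)\sum_jK_j,\qquad Y\cdot\partial\,\mathcal DY=(\varphi\cdot\partial_g)^2\sum_jK_j .$$

We reset $Y$ to zero outside $\Lambda$, and to one on $\Lambda'$ and its boundary. By rapid decay, this alters $\Upsilon_\Lambda$ by less than any power of $1/L_y$.

The terms $(K^0+W)_j$ do not change if we subtract from $\varphi$ the affine function of $y$ that agrees with it at $j$ and $j+e_y$. Their total second derivative is thus at most $C\sum[(\nabla\varphi)^2+(\Delta\varphi)^2]$. In $W'_j$ we can subtract only the constant $\varphi_j$. Writing $\mathrm{grad}$ for the full lattice gradient, we find

$$\Upsilon_\Lambda\le C\Big(\frac{L_y}{L_x}+\frac{L_x}{L_y^3}\Big)+\sum_j|\mathrm{grad}\,\varphi_j|^2\langle r_j\rangle_\Lambda,\qquad r=C\lambda\sum_lw_l\,\rho_l^{M-2}. \tag{18}$$

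The weights $w_l\ge0$ decay rapidly, and $\sum|\mathrm{grad}\,\varphi|^2\le CL_x/L_y$. For form A, $\rho=|p|+\lambda+\sqrt T$. For form B, $\rho=|p|+|\kappa|+\sqrt T$. Equations (11) and (15), with $M\ge82$, give in every invariant state

$$\langle r\rangle\le C\lambda T^2\quad(T\le1),\qquad \langle r\rangle\le C\lambda T^{2N}\quad(T\le\lambda^{10}). \tag{19}$$

To prove (i), fix $T\le1$, take $L_x=bL_y$ with $b=\lceil1/(T\sqrt\lambda)\rceil$, and let $L_y\to\infty$ with arbitrary boundary phases. Average the translates of $\langle\cdot\rangle_\Lambda$ with weights proportional to $|\mathrm{grad}\,\varphi_j|^2$. These weights vary slowly and are supported far from the boundary, so every weak limit is an invariant state. Since $r$ is continuous, (18) and (19) give

$$\limsup_{L_y\to\infty}\ \sup\Upsilon_\Lambda\le C(1/b+b\lambda T^2)\le CT\sqrt\lambda .$$

For $T>1$ the same final bound holds without any change of variables, with $r=\lambda$ and $b=\lceil\lambda^{-1/2}\rceil$. By (17), $m_\Lambda\le C\lambda^{1/4}m_{\Lambda'}$ for all large boxes of this shape. Choose $\lambda_0$ so that $C\lambda_0^{1/4}\le4^{-N}$ and iterate. Since $m_\Lambda$ decreases as the box grows, (i) follows.

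For $T\le\lambda^{10}$, $L_x=L^2$ and $L_y=L\le T^{-N}$, Eqs. (18) and (19) give

$$\langle\Upsilon_\Lambda\rangle\le C/L. \tag{20}$$

Hence $q_\Lambda\le C/TL$ for these boxes. The overlap also decreases as the box grows, by Jensen's inequality. Taking $L=\lfloor\min(\ell,T^{-2})\rfloor$ proves the upper bound in (3).

For the lower bound we reconstruct the phase at the origin from the frozen region. We may assume $\ell\le1/T$. Let $L$ be the least power of two that is at least $\max(\ell,T^{-1/2})$. For $n=1,2,4,\dots,L$, choose signed weights $\psi_n$ on the rectangle $[2n^2,3n^2]\times[2n,3n]$ with

$$\sum\psi_n=1,\qquad \sum y\,\psi_n=0,\qquad |\psi_n|\le Cn^{-3}.$$

The last rectangle is at distance at least $L$ from $\Lambda$.

Each difference $\psi_n-\psi_{2n}$ has zero sum and zero first moment in $y$. The same is true of the point mass at the origin minus $\psi_1$. Split such a difference into its row averages over an enclosing rectangle of size $O(n^2)\times O(n)$, and the rest. Summing the rest once in $x$, and the averages twice in $y$, writes it as $\nabla^*a+\Delta b$. Here $a$ and $b$ are supported in that rectangle and are $O(1/n)$. Adding the scales gives, for every real function $u$,

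$$u_0-\psi_L\cdot u=h\cdot(\nabla u,\Delta u),\qquad \sum|h_j|^2\le CL,\qquad \sum|h_j|\le CL^2. \tag{21}$$

Let $(\hat p,\hat\kappa)$ be obtained from $(p,\kappa)$ by applying the triangle wave $\arcsin(\sin\,\cdot\,)$. This alters only large components. The observable $O=c\lambda^2L^{-4}[h\cdot(\hat p,\hat\kappa)]^2$ therefore satisfies the hypothesis of (12), with $\mathrm{tr}_0A\le CL^{-3}$. It follows that

$$\big\langle[h\cdot(\hat p,\hat\kappa)]^2\big\rangle\le C_\lambda(TL+L^4\varepsilon)\le C_\lambda TL. \tag{22}$$

Take two copies $\theta,\theta'$ that agree outside $\Lambda$ and are conditionally independent inside. By (15), except with probability $CL^3T^{M/4}\le CT$, all $|p|$ and $|\kappa|$ of both copies are below $0.1$ on a rectangle containing the supports in (21). The second identity in (2) then holds there exactly. Consequently $g-g'$ has a real lift $u$ with $\nabla u=p-p'$ and $\Delta u=\kappa-\kappa'$.

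On the support of $\psi_L$, $g-g'$ is smaller than any power of $1/L$ modulo $2\pi$, because the copies agree within distance $L$. We choose the lift that is small there. Equations (21) and (22) give

$$\langle|e^{ig_0}-e^{ig_0'}|^2\rangle\le C_\lambda TL.$$

Translating the construction gives the same bound at all sites within $L/2$ of the origin. Finally, $e^{i\theta_0}$ is Lipschitz in the $g_j$ with rapidly decaying constants. Thus

$$1-q_\Lambda=\tfrac12\langle|e^{i\theta_0}-e^{i\theta_0'}|^2\rangle\le C_\lambda TL,$$

which completes (ii).

To prove (iii), let $\mathcal G$ be the inverse of the positive Dirichlet Laplacian of the box, and let $\iota$ be the injection profile, with $\sum\iota_j=1$. For a current $I$, the dynamics is

$$\dot\theta=\mathcal G(I\iota-\partial H)+\text{noise},$$

with white noise of covariance $2T\mathcal G$. The voltage is $\iota\cdot\dot\theta$, and $R_n=\iota\cdot\mathcal G\iota$. Let $\mathcal L$ be the reversible generator at $I=0$, and put $v=-\iota\cdot\mathcal G\,\partial H$. To first order in $I$, the relative change $u$ of the probability density obeys $\dot u=\mathcal Lu-Iv/T$. For given boundary phases the response is therefore

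$$R_\Lambda=R_n-\frac{\langle v(\gamma-\mathcal L)^{-1}v\rangle_\Lambda}{T}=\min_u\Big\langle(\iota+\partial u)\cdot\mathcal G(\iota+\partial u)+\frac{\gamma u^2}{T}\Big\rangle_\Lambda\le R_n .$$

The second form follows by completing the square, and is the usual variational formula for a transport coefficient [14].

Since $Y\cdot\iota=1$, Eq. (16) gives $1=\langle Y\cdot(\iota+\partial u)\rangle_\Lambda-\langle u\,\mathcal DY\rangle_\Lambda/T$. The Schwarz inequality then yields

$$1/R_\Lambda\le\sum_j\langle|\mathrm{grad}\,Y_j|^2\rangle_\Lambda+\Upsilon_\Lambda/\gamma .$$

The first term is at most $C\sum|\mathrm{grad}\,\varphi|^2\le CL$. By (20), the second has mean at most $CL$ when $\gamma\ge L^{-2}$. Jensen's inequality gives $R(\gamma)\ge c/L$. Sending a trial current straight to the boundary shows that $R_n\le C/L$. This completes the proof of the theorem.

The theorem does not cover the isotropic array, but a weaker statement holds for all $\lambda\le1$ and all irrational $f$. Take an $L\times L$ torus whose total flux $n_v$ is the integer nearest to $fL^2$, and put $d=L/\gcd(n_v,L)$. Translation by one row changes the boundary twist $\vartheta$ by $2\pi n_v/L$. As in flux-insertion arguments [15], $Z(\vartheta)$ then has period $2\pi/d$.

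Spread the twist uniformly and make it complex, following McBryan and Spencer [16]. For $0\le a\le L$,

$$|Z(\vartheta\pm ia)|\le Z(\vartheta)\,e^{L^2[\cosh(a/L)-1]/T}\le Z(\vartheta)\,e^{0.55a^2/T}.$$

For $T\le1$, the choice $a=Td$ bounds the Fourier coefficients by $|Z_{kd}|\le Z_0e^{-Td^2(|k|-0.55)}$. When $Td^2\ge4$, the helicity modulus therefore satisfies

$$|T\,\partial_\vartheta^2\ln Z|\le Ce^{-0.4Td^2}. \tag{23}$$

A given value of $d$ requires $dfL$ to lie within $d/2L$ of an integer. By equidistribution, such $L$ have density zero. Hence the helicity modulus tends to zero along a set of sizes of density one, at every $0<T\le1$. This set omits the Fibonacci sizes commonly simulated, and (23) does not control correlations in the infinite array.

If one adopts the scaling hypothesis of Ref. [3], nonlinearity sets in at a current density $J_{nl}\sim T/\xi$, with $\xi$ measured across the current. Equation (4) then suggests $J_{nl}\sim T^2$ along the strong bonds and $J_{nl}\sim T^3$ along the weak ones. We have not proved this nonlinear scaling, and (iii) does not reach the limit $\gamma\to0$ at fixed $T$. We also give no numerical value for $\lambda_0$.

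To summarize, a strongly anisotropic array at the golden mean, or at any other Diophantine frustration, has no phase-coherent state at any positive temperature. Its coherence lengths diverge at $T=0$ with exponents exactly $2$ and $1$, and its resistance across the weak bonds is not activated on the time scales covered by (iii). This establishes for these arrays the zero-temperature transition that had been inferred from simulations. For the infinite isotropic array the question remains open.

---

[1] S. Teitel and C. Jayaprakash, Phys. Rev. Lett. **51**, 1999 (1983).

[2] T. C. Halsey, Phys. Rev. Lett. **55**, 1018 (1985).

[3] E. Granato, Phys. Rev. B **54**, R9655 (1996).

[4] S. Y. Park, M. Y. Choi, B. J. Kim, G. S. Jeon and J. S. Chung, Phys. Rev. Lett. **85**, 3484 (2000).

[5] E. Granato, Phys. Rev. B **75**, 184527 (2007); Phys. Rev. Lett. **101**, 027004 (2008).

[6] P. Gupta, S. Teitel and M. J. P. Gingras, Phys. Rev. Lett. **80**, 105 (1998); C. Denniston and C. Tang, Phys. Rev. B **60**, 3163 (1999).

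[7] J. P. Carini, Phys. Rev. B **38**, 63 (1988); F. Yu, N. E. Israeloff, A. M. Goldman and R. Bojko, Phys. Rev. Lett. **68**, 2535 (1992).

[8] H. Yoshino, T. Nogawa and B. Kim, New J. Phys. **11**, 013010 (2009); arXiv:0907.3763; arXiv:1004.0585; T. Nogawa, H. Yoshino and B. Kim, arXiv:1108.4533.

[9] M. A. Moore, Phys. Rev. B **45**, 7336 (1992).

[10] A. Kapustin and L. Spodyneiko, Phys. Rev. B **106**, 245125 (2022); T. Feistl, S. Schraven and S. Warzel, arXiv:2601.23078.

[11] S. L. Sondhi and K. Yang, arXiv:cond-mat/0007349.

[12] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[13] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967); T. Richthammer, Commun. Math. Phys. **274**, 81 (2007).

[14] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991).

[15] M. Oshikawa, Phys. Rev. Lett. **84**, 1535 (2000).

[16] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
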